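# The order of growth of covering array numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let CAN(t,k,v) be the least number of rows in a covering array of strength t with k columns and v symbols. For fixed t ≥ 3, the coefficient of log k in CAN(t,k,v) was known only to lie between constant multiples of $v^{t-1}$ and $v^t/\log v$. We show by an explicit construction that $v^{t-1}$ is the correct order. We also determine mixed-level covering array numbers, for every profile of boundedly many levels and sufficiently many factors, up to a factor depending only on t. As a consequence, identifying interaction faults with a detecting array needs $\Theta(v/\log v)$ times as many tests as revealing them with a covering array.

## 1. Introduction

A *covering array* of strength $t$ is an $N\times k$ array over $v$ symbols in which every $t$ columns contain all $v^t$ patterns among their rows. Equivalently, its columns are $t$-wise qualitatively independent partitions of an $N$-set into $v$ parts. The least possible $N$ is $\mathrm{CAN}(t,k,v)$. Writing $\log=\log_2$, the basic asymptotic problem is to estimate
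$$d(t,v)=\limsup_{k\to\infty}\frac{\mathrm{CAN}(t,k,v)}{\log k}.$$

### Previous results

Gargano, Körner and Vaccaro [8] proved that, for fixed $v$,
$$\mathrm{CAN}(2,k,v)=(1+o(1))\,\frac v2\log k. \tag{1}$$
Fixing the symbols in $t-2$ columns then gives
$$d(t,v)\ge \tfrac12 v^{t-1}, \tag{2}$$
and the same bound holds for the lower limit. Godbole, Skipper and Sunley [10] proved
$$d(t,v)\le (t-1)v^t\ln 2. \tag{3}$$
Francetić and Stevens [7] and Sarkar and Colbourn [12] improved the lower-order terms.

The best previous bound for fixed $t\ge3$ and large $v$ is
$$d(t,v)\le(1+o(1))\,\frac{(t-1)v^t}{\log v}.$$
It comes from covering perfect hash families; see Das and Mészáros [6] and Colbourn, Lanus and Sarkar [4]. Shokri, Moura and Stevens [14] recently constructed explicit arrays of this order for $k$ bounded in terms of $v$.

Thus a gap of order $v/\log v$ remained for every $t\ge3$. The correct dependence on $v$ is recorded as unknown in [6].

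### New results

We close this gap. Throughout, $C_t$ and the constants in $O_t(\cdot)$ depend only on $t$.

**Theorem 1.** For all $t,v\ge2$,
$$\tfrac12\,v^{t-1}\le d(t,v)\le 23\,t^5\,v^{t-1}.$$
Moreover, for fixed $t,v$ and all large $k$, there is a covering array with at most $C_t v^{t-1}\log k$ rows, each entry of which can be computed deterministically in time polynomial in $\log k$.

Since $\mathrm{CAN}(t,k,v)\ge v^t$, a bound of this order requires $\log k=\Omega_t(v)$. At the cost of a factor $v^\varepsilon$, it suffices that $\log k$ be polynomially large in $v$.

**Theorem 2.** If $t,v\ge2$, $0<\varepsilon\le1$ and $\log k\ge v^{24t/\varepsilon}$, then
$$\mathrm{CAN}(t,k,v)\le C_t\,\varepsilon^{-1}v^{t-1+\varepsilon}\log k.$$

In a *mixed* covering array, column $j$ has its own number $v_j$ of symbols, called levels. Let $\mathrm{MCAN}(t,k,(v_1,\dots,v_k))$ be the least number of rows.

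**Theorem 3.** Fix $t,v\ge2$. Let $v\ge v_1\ge\dots\ge v_k\ge2$, and let $k_u$ be the number of columns with exactly $u$ levels. Put
$$M=v_1v_2\cdots v_{t-2},\qquad \Lambda=\max_{u:\,k_u>0}u\log k_u .$$
Then, uniformly over all such profiles as $k\to\infty$,
$$\left(\tfrac12-o(1)\right)M\Lambda\le \mathrm{MCAN}(t,k,(v_1,\dots,v_k))\le C_t\,M\Lambda .$$

An *interaction* is a choice of $t$ columns and a symbol for each. An array is *$(s,t)$-detecting* if, for any interaction $I$ and any $s$ other interactions, some row covers $I$ and none of the others. Such arrays identify up to $s$ faulty interactions. They were introduced by Colbourn and McClary [5], and their optimality was studied by Shi, Tang and Yin [13]. Write $\mathrm{DTAN}_{s,t}(k,v)$ for their least size.

**Corollary 4.** Fix $s\ge1$ and $t\ge2$. For $v\ge(t+2s)^2$ and $k$ sufficiently large in terms of $s,t,v$,
$$\frac{\mathrm{DTAN}_{s,t}(k,v)}{\mathrm{CAN}(t,k,v)}=\Theta_{s,t}\!\left(\frac{v}{\log v}\right).$$

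For $t\ge3$, the earlier bounds did not exclude a ratio bounded independently of $v$.

We do not determine the leading constant in Theorem 1, and we obtain no improvement for binary arrays. The results are asymptotic, and $k$ must be large in terms of $v$.

### The idea

We label the columns by codewords and scan the coordinates of the code layer by layer. Given $t$ labels, consider the first moment at which the most recent layers distinguish all of them. Just before that moment, two of the labels still agree.

We use a different scan for each of the $v^t$ patterns, and each row is a sum with one term for every pattern. At the critical moment for a given pattern, all the other terms cancel in the difference between those two columns. One of the $t$ required equations is then satisfied at a cost independent of $v$, and only $v^{t-1}$ shifts are needed for the rest.

This requires a code whose rate, and whose distance on every layer, do not deteriorate as the number of scans grows. Bivariate polynomials, with norm–trace curves as layers, have this property.

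The use of a shared state just before a first difference is inspired by the proof of (1). Norm–trace curves are familiar in coding theory [9]. Developing rows over a group [3] and composing a code with a small universal family [1, 11] are standard devices.

## 2. A code with many layerings

Fix $t,v\ge2$. Let $[t]=\{1,\dots,t\}$, and let $\mathcal A=\{0,\dots,v-1\}^t$ be the set of patterns.

### Stencils

A *stencil* of dimension $n$ and depth $T$ consists of a vector $e\in\mathbb Z^n$ and, for each $a\in\mathcal A$, a vector $z_a\in\mathbb Z^n$ and a linear form $\theta_a:\mathbb Z^n\to\mathbb Z$, such that
$$\theta_a(e)=1,\qquad \theta_a(z_a)=0,\qquad -T\le\theta_a(z_b)\le-1\quad(b\ne a). \tag{4}$$
We use two stencils.

**The simplex.** Work in $\mathbb Z^{\mathcal A}$. Let $\theta_a$ be the $a$-th coordinate, let $e$ be the all-ones vector, and let $z_a$ be the $a$-th unit vector minus $e$. Here $n=v^t$ and $T=1$.

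**The paraboloid.** This stencil uses convexity as in Behrend's construction [2], and is needed only for Theorem 2. Given $m\ge1$, put $R=\lceil v^{t/m}\rceil$ and choose distinct $y_a\in\{0,\dots,R-1\}^m$. Set
$$z_a=(y_a,1,-|y_a|^2),\qquad \theta_a(z)=\big\langle(2y_a,-|y_a|^2,1),z\big\rangle,\qquad e=(0,\dots,0,1).$$
Then $\theta_a(z_b)=-|y_a-y_b|^2$. So (4) holds with $n=m+2$ and $T=m(R-1)^2\le m v^{2t/m}$.

### Labels and layers

Fix a stencil, a prime $p\ge v$ and an integer $r\ge1$. Put
$$q=p^n,\qquad \delta=\frac{q-1}{p-1},\qquad D=\left\lfloor\frac{q}{2t^2}\right\rfloor .$$
Note that $q/p\le\delta\le2q/p$.

Let $V$ be the space of polynomials in $\mathbb F_q[X,Y]$ of total degree at most $D$. A *label* is an element $f\in V^r$. It defines a function from $\mathbb F_q^2$ to $B=\mathbb F_q^r$. The number $K=|V|^r$ of labels satisfies
$$\log K=\binom{D+2}{2}\log|B|\ \ge\ \frac{q^2\log|B|}{8t^4}. \tag{5}$$

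Identify $\mathbb F_p^n$ with $\mathbb F_q$ as an $\mathbb F_p$-vector space, and reduce the stencil modulo $p$. Each $\theta_a$ becomes an $\mathbb F_p$-linear map $\mathbb F_q\to\mathbb F_p$, which is nonzero because $\theta_a(e)=1$. For a point $P=(x,y)\in\mathbb F_q^2$ and $z\in\mathbb F_q$, write $P+z=(x,y+z)$.

The norm $x^\delta$ of any $x\in\mathbb F_q$ lies in $\mathbb F_p$. For $a\in\mathcal A$ and an integer $i$, read modulo $p$, define the *layer*
$$L_{a,i}=\{(x,y)\in\mathbb F_q^2:\ \theta_a(y)-x^\delta=i\}.$$
For each $a$, the layers partition $\mathbb F_q^2$ into $p$ sets of size $q^2/p$. They satisfy
$$L_{a,i}+z=L_{a,\,i+\theta_a(z)}. \tag{6}$$
Two labels *agree on* a set if they are equal at every point of it.

**Lemma 5.**

1. If two labels do not agree on a layer, they are equal on at most a fraction $t^{-2}$ of its points.
2. For each $a$, two distinct labels agree on at most $p/(2t^2)$ of the $p$ layers $L_{a,i}$.
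3. The labels have at most $K^{8t^2/p}$ distinct restrictions to any one layer.

*Proof.* There is $\alpha\in\mathbb F_q^*$ with $\theta_a(y)=\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}(\alpha y)$. Hence $L_{a,i}$ is the zero set in $\mathbb F_q^2$ of
$$\Phi_i(X,Y)=\sum_{j=0}^{n-1}(\alpha Y)^{p^j}-X^\delta-i,$$
which has total degree $\delta$.

We first check that $\Phi_i$ is irreducible. Give $X$ weight $p^{n-1}$ and $Y$ weight $\delta$. These weights are coprime, so two distinct monomials of equal weight have weight at least $\delta p^{n-1}$. The top-weight part of $\Phi_i$ is the binomial $(\alpha Y)^{p^{n-1}}-X^\delta$, of weight $\delta p^{n-1}$. If $\Phi_i$ were a product of two nonconstant polynomials, the top-weight part of each factor would have smaller weight, and so would be a single term. Their product could not be a binomial.

(1) Let $F$ be a component of the difference of the labels that does not vanish identically on $L_{a,i}$. Then $\Phi_i\nmid F$, so $F$ and $\Phi_i$ are coprime. By Bézout's theorem they have at most
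$$D\delta\le \frac{q^2}{t^2p}=t^{-2}|L_{a,i}|$$
common zeros.

(2) Let $F$ be a nonzero component of the difference. By the same Bézout bound, if $F$ vanishes on $L_{a,i}$ then $\Phi_i\mid F$. The $p$ polynomials $\Phi_i$ are pairwise coprime. So this happens for at most $D/\delta\le p/(2t^2)$ values of $i$.

(3) Use the relation $\Phi_i=0$ repeatedly to replace $X^\delta$. This does not increase total degree. Every element of $V$ therefore agrees on $L_{a,i}$ with a polynomial of $X$-degree less than $\delta$ and $Y$-degree at most $D$. The number of restrictions of labels is thus at most
$$|B|^{\delta(D+1)}=K^{2\delta/(D+2)}\le K^{8t^2/p}.\qquad\blacksquare$$

The constants in (5) and Lemma 5 do not depend on $n$. This is what allows all $v^t$ patterns to be handled at once.

## 3. The first separating layer

For a point $P$, a label $f$ and a pattern $a$, define the *windows*
$$W_P(f)=\big(f(P-e),\dots,f(P-Te)\big)\in B^T,$$
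$$W_{P,a}(f)=\big(W_P(f),\,f(P+z_a)\big)\in B^{T+1}.$$

**Lemma 6.** Let $f_1,\dots,f_t$ be distinct labels and let $a\in\mathcal A$. There are an index $i\in\{0,\dots,p-1\}$ and a partition $\Pi$ of $[t]$ with the following properties. If $i>0$, then $\Pi$ has at most $t-1$ classes. Moreover, at least half of the points $P\in L_{a,i}$ are *good*, meaning that:

- **(G1)** $W_{P,a}(f_1),\dots,W_{P,a}(f_t)$ are distinct;
- **(G2)** $W_P(f_j)=W_P(f_l)$ if and only if $j$ and $l$ lie in the same class of $\Pi$;
- **(G3)** if $j$ and $l$ lie in the same class, then $W_{P,b}(f_j)=W_{P,b}(f_l)$ for every $b\ne a$.

*Proof.* Write $L_i=L_{a,i}$. Call $i$ *separating* if no two of the $t$ labels agree on $L_{i-T}\cup\dots\cup L_i$.

By Lemma 5(2), at most $\binom t2p/(2t^2)<p$ layers have two of the labels agreeing on them. So a separating index exists in $\{0,\dots,p-1\}$. Let $i$ be the least one. Put
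$$U=L_{i-T}\cup\dots\cup L_{i-1},$$
and place $j,l$ in the same class of $\Pi$ when $f_j$ and $f_l$ agree on $U$.

If $i>0$, then $i-1$ is not separating. Hence two of the labels agree on $L_{i-1-T}\cup\dots\cup L_{i-1}\supseteq U$, and $\Pi$ has at most $t-1$ classes.

Let $P\in L_i$. By (4) and (6), the points $P-\tau e$ for $1\le\tau\le T$ and the points $P+z_b$ for $b\ne a$ all lie in $U$. So (G3) and the "if" part of (G2) hold for every such $P$.

Now consider a pair $j\ne l$.

- If they lie in different classes, then $f_j$ and $f_l$ do not agree on $L_{i-\tau}$ for some $1\le\tau\le T$. The map $P\mapsto P-\tau e$ is a bijection $L_i\to L_{i-\tau}$. By Lemma 5(1), $W_P(f_j)\ne W_P(f_l)$ for all but a fraction $t^{-2}$ of the points $P\in L_i$.
- If they lie in the same class, then $f_j$ and $f_l$ do not agree on $L_i$, because $i$ is separating. The map $P\mapsto P+z_a$ permutes $L_i$. So $f_j(P+z_a)\ne f_l(P+z_a)$ for all but a fraction $t^{-2}$ of the points $P\in L_i$.

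The exceptional points form a fraction at most $\binom t2t^{-2}<\frac12$ of $L_i$. All other points are good. ∎

For a point $P$ and a function $h$ from $B^{T+1}$ to $[t]$, define the integer
$$S_{P,h}(f)=\sum_{b\in\mathcal A} b_{\,h(W_{P,b}(f))}.$$
Thus each pattern $b=(b_1,\dots,b_t)$ contributes one of its own entries, selected by $h$.

**Lemma 7.** In the setting of Lemma 6, let $P$ be good. Suppose that $h(W_{P,a}(f_j))=j$ for every $j$ in a class of size at least two. Then $S_{P,h}(f_j)-a_j$ depends only on the class of $j$.

*Proof.* There is nothing to prove for a singleton class. In any other class, the term $b=a$ of $S_{P,h}(f_j)$ equals $a_j$. By (G3), every other term is constant on the class. ∎

## 4. The explicit construction

Let $\Omega$ be the disjoint union of $B^T$ and $B^{T+1}$. Choose a family $\mathcal H$ of functions $\Omega\to[t]$ such that every assignment of values to at most $2t$ points of $\Omega$ is realized by some member.

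There are at most $(t|\Omega|)^{2t}$ nonempty assignments, and a uniformly random function realizes each with probability at least $t^{-2t}$. So we may take
$$|\mathcal H|\le1+2t^{2t+1}\ln(t|\Omega|)=O_t(T\log|B|).$$
For fixed $t$, the greedy algorithm with conditional expectations finds such a family in time polynomial in $|\Omega|$. By (5),
$$q^2|\mathcal H|=O_t(T\log K). \tag{7}$$

The columns of our array are the $K$ labels. There are two kinds of rows.

**Boundary rows.** For every $a\in\mathcal A$, $P\in L_{a,0}$ and $h\in\mathcal H$, take the row
$$f\longmapsto a_{\,h(W_{P,a}(f))}.$$
Their number is
$$v^t\,\frac{q^2}{p}\,|\mathcal H|=O_t\!\left(\frac{Tv^t}{p}\log K\right). \tag{8}$$

**Main rows.** For every $P\in\mathbb F_q^2$, $h\in\mathcal H$ and $\sigma\in\mathbb Z_v^t$ with $\sigma_t=0$, take the row
$$f\longmapsto S_{P,h}(f)+\sigma_{\,h(W_P(f))}\pmod v.$$
Their number is $v^{t-1}q^2|\mathcal H|$.

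**Proposition 8.** These rows form a covering array of strength $t$. Consequently, for every $k\ge|V|$,
$$\mathrm{CAN}(t,k,v)=O_t(T\,v^{t-1}\log k).$$

*Proof.* Fix distinct labels $f_1,\dots,f_t$ and a pattern $a$. Take $i$, $\Pi$ and a good point $P$ from Lemma 6.

Suppose $i=0$. By (G1), some $h\in\mathcal H$ has $h(W_{P,a}(f_j))=j$ for all $j$. The boundary row $(a,P,h)$ has entry $a_j$ in column $f_j$ for all $j$.

Suppose $i>0$. Number the classes of $\Pi$ as $1,\dots,c$, where $c\le t-1$. By (G1) and (G2), some $h\in\mathcal H$ satisfies, for all $j$,
$$h(W_{P,a}(f_j))=j,\qquad h(W_P(f_j))=\text{the number of the class of }j.$$
By Lemma 7, for each class $\gamma$ there is $\sigma_\gamma\in\mathbb Z_v$ with
$$\sigma_\gamma\equiv a_j-S_{P,h}(f_j)\pmod v\qquad\text{for all $j$ in that class}.$$
Set the remaining coordinates of $\sigma$ to zero. Since $c\le t-1$, we have $\sigma_t=0$. The main row $(P,h,\sigma)$ has entry $a_j$ in column $f_j$ for all $j$.

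By (7), (8) and $p\ge v$, there are $O_t(Tv^{t-1}\log K)$ rows. Given $k\ge|V|$, take $r=\lceil\log k/\log|V|\rceil$. Then $k\le K\le k^2$, and we keep any $k$ columns. ∎

**Proof of the explicit part of Theorem 1.** Use the simplex, so that $T=1$. Proposition 8 gives $O_t(v^{t-1}\log k)$ rows.

For the running time, let $p$ be the largest prime for which $|V|\le k$. When $k$ is large, $p\ge v$. We have $\log|V|=\Theta_t(q^2\log q)$, and $n=v^t$ is fixed. Bertrand's postulate therefore gives $r=O_{t,v}(1)$. Hence $q$, $|B|$ and $|\Omega|$ are polynomially bounded in $\log k$.

The field and the family $\mathcal H$ can thus be constructed in time polynomial in $\log k$. Take the base-$q$ digits of a column's index as the coefficients of its label. Each entry then needs only $O_{t,v}(1)$ polynomial evaluations and table lookups. ∎

**Proof of Theorem 2.** Use the paraboloid with $m=\lceil2t/\varepsilon\rceil$. Then $T\le3t\varepsilon^{-1}v^\varepsilon$ and $n\le4t/\varepsilon$. Choose a prime $p$ with $v\le p\le2v\le v^2$. Then
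$$\log|V|\le q^2\log q\le q^3\le v^{24t/\varepsilon}\le\log k,$$
so Proposition 8 applies. ∎

## 5. Polynomial dependence on the strength

We now complete the proof of Theorem 1. The lower bound is (2). If $v<t^2$, the upper bound follows from (3), so assume $v\ge t^2$.

Use the simplex. Fix a prime $p\ge v$ so large that the number (8) of boundary rows is at most $v^{t-1}\log K$ for every $r$. Keep the boundary rows. They cover every interaction for which Lemma 6 gives $i=0$.

Replace the main rows by independent random rows of the form
$$f\longmapsto S_{P,h}(f)+\mu(W_P(f))\pmod v,$$
where $P\in\mathbb F_q^2$, $h:B^2\to[t]$ and $\mu:B\to\mathbb Z_v$ are uniform and independent.

Fix $f_1,\dots,f_t$ and $a$ for which Lemma 6 gives $i>0$, and let $\Pi$ have $c\le t-1$ classes. Let $E$ be the event that $P\in L_{a,i}$ and the random row has entry $a_j$ in column $f_j$ for all $j$.

*The probability of $E$.* The point $P$ is a good point of $L_{a,i}$ with probability at least $1/(2p)$. At most $2(t-c)$ indices lie in classes of size at least two. So, by (G1), the hypothesis of Lemma 7 then holds with probability at least $t^{-2(t-c)}$. Given this, Lemma 7 and (G2) show that $\mu$ supplies the required shifts with probability $v^{-c}$. Since $v\ge t^2$ and $c\le t-1$,
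$$\Pr(E)\ge\frac{1}{2p\,t^{2(t-c)}v^{c}}\ge\frac1{2p\,t^2v^{t-1}}.$$

*The number of events.* When $P\in L_{a,i}$, the entry in column $f$ depends on $f$ only through its restriction to $L_{a,i-1}\cup L_{a,i}$. So $E$ is determined by $a$, $i$ and the restrictions of the $t$ labels to these two layers. By Lemma 5(3), the number of distinct events is at most
$$v^t\,p\,K^{16t^3/p}.$$

By the union bound, there is a choice of
$$\left\lfloor2p\,t^2v^{t-1}\ln\!\big(v^tp\,K^{16t^3/p}\big)\right\rfloor+1=32\,t^5v^{t-1}\ln K+O_{t,v}(1)$$
rows in which every event occurs at least once. Together with the boundary rows, they form a covering array.

With $p$ fixed and $r=\lceil\log k/\log|V|\rceil$, we have $\log K=\log k+O_{t,v}(1)$. Therefore
$$d(t,v)\le(32\,t^5\ln2+1)\,v^{t-1}\le23\,t^5v^{t-1}.\qquad\blacksquare$$

## 6. Mixed levels: proof of Theorem 3

Call the set of columns with $u$ levels *group $u$*. Some group has at least $k/v$ columns. So $\Lambda\to\infty$ uniformly as $k\to\infty$.

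**Lower bound.** Let $u$ attain the maximum defining $\Lambda$. Then $k_u\to\infty$. In a mixed covering array with $N$ rows, some pattern on the first $t-2$ columns occurs in at most $N/M$ rows. On those rows, the remaining columns of group $u$ form a covering array of strength two. By (1),
$$N/M\ge\mathrm{CAN}(2,k_u-t+2,u)=\left(\tfrac12-o(1)\right)\Lambda.$$

**Upper bound.** Use the simplex for the alphabet size $v$, and fix a prime $p>v^t$. Give the columns of each nonempty group $u$ distinct elements of $V^{r_u}$, where
$$r_u=\left\lceil\frac{\Lambda}{u\log|V|}\right\rceil .$$
Pad these tuples with zeros to a common length, and append the constant polynomial $u$. This gives distinct labels in a common space $V^r$.

Labels from different groups differ at every point. So every class of a partition from Lemma 6 lies within one group. For large $k$ we have $\log K\le\Lambda$ and $r_u\log|V|\le2\Lambda/u$. By Lemma 5(3) applied to $V^{r_u}$, the labels of group $u$ have at most
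$$2^{16t^2\Lambda/(pu)} \tag{9}$$
restrictions to any layer.

Take the boundary rows, reducing the entries of group $u$ modulo $u$. By (8) there are $O_t(\Lambda)$ of them. They cover every interaction with $i=0$.

Add independent random rows as follows. Choose $P$ and $h$ as in Section 5. Then, independently for each group $u$, do one of the following, each with probability $1/2$:

- *freeze* the group, giving all its columns one common uniformly random symbol;
- choose a uniform $\mu_u:B\to\mathbb Z_u$, and give column $f$ the entry $S_{P,h}(f)+\mu_u(W_P(f))\bmod u$.

Consider an interaction with labels $f_j$, levels $u_j$ and pattern $a$, for which $i>0$. Let $J$ be the set of indices $j$ whose group contains another column of the interaction. Since $\Pi$ has a class of size at least two, $J$ is nonempty. Put $u=\min_{j\in J}u_j$.

Let $E$ be the event that:

- $P\in L_{a,i}$;
- for each $j\notin J$, the group of $f_j$ is frozen at $a_j$;
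- for each $j\in J$, the entry in column $f_j$ is $a_j$.

If $E$ occurs, the row covers the interaction.

*The probability of $E$.* Write $u(C)$ for the number of levels of the columns in a class $C\in\Pi$. Some class of size at least two has $u(C)\ge u$. Also, two of the $t$ columns have exactly $u$ levels, and the levels of the other $t-2$ have product at most $M$. Hence
$$\prod_{C\in\Pi}u(C)\le\frac1u\prod_{j=1}^t u_j\le Mu.$$
Require that $P$ is good, that $h$ satisfies the hypothesis of Lemma 7, and that among the groups involved, exactly those of the indices outside $J$ are frozen. These conditions hold together with probability at least $(2p)^{-1}t^{-t}2^{-t}$. Given them, each class $C$ receives the correct symbols with probability $1/u(C)$, independently of the other classes. So
$$\Pr(E)\ge\frac{1}{2(2t)^t\,p\,Mu}.$$

*The number of events.* The event $E$ is determined by $a$, $i$, the levels $u_j$, and the restrictions to two layers of the labels $f_j$ with $j\in J$. These labels lie in groups with at least $u$ levels. By (9), the number of events with a given $u$ is at most
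$$v^{2t}\,p\;2^{32t^3\Lambda/(pu)}.$$

Take $\lceil66\,t^3(2t)^tM\Lambda\rceil$ random rows. An event with parameter $u$ occurs in none of them with probability at most $\exp(-33t^3\Lambda/(pu))$. The probability that some event never occurs is therefore at most
$$\sum_{u=2}^v v^{2t}p\,\exp\!\left(-\frac{t^3\Lambda}{pu}\right).$$
This tends to zero as $k\to\infty$. So a mixed covering array with $O_t(M\Lambda)$ rows exists. ∎

## 7. Detecting arrays: proof of Corollary 4

By Theorem 1 and the lower-limit form of (2), it suffices to show that
$$\mathrm{DTAN}_{s,t}(k,v)=\Theta_{s,t}\!\left(\frac{v^t\log k}{\log v}\right).$$
This follows from standard counting and the random linear blocks of [4, 6]. We include the argument for completeness.

**Lower bound.** In a detecting array with $N$ rows, distinct interactions are covered by distinct sets of rows. Choose a pattern on $t-1$ columns that occurs in $m\le N/v^{t-1}$ rows. In each other column, choose a symbol that occurs in at most $m/v$ of those rows. This gives $k-t+1$ distinct subsets of an $m$-set, each of size at most $m/v$. Hence
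$$k-t+1\le\sum_{j\le m/v}\binom mj\le v^{m/v}(1+1/v)^m\le(3v)^{m/v}.$$
It follows that $N\ge v^t\log(k-t+1)/\log(3v)$.

**Upper bound.** Choose a prime $Q\in[v,2v]$. Form a block of $Q^t$ rows, indexed by $\mathbb F_Q^t$, by giving each column an independent uniformly random affine function $\mathbb F_Q^t\to\mathbb F_Q$. Read its values in $\{0,\dots,Q-1\}$ and reduce them modulo $v$.

Fix an interaction $I$ and $s$ others. With probability at least $1-t/Q$, the $t$ functions on the columns of $I$ have linearly independent linear parts. Then a unique row takes exactly the values prescribed by $I$ before reduction.

This row covers no other interaction on the same columns. Conditionally on those $t$ functions, it covers any given interaction involving another column with probability at most $2/Q$. So the block fails to contain a suitable row with probability at most $(t+2s)/Q\le v^{-1/2}$.

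There are at most $(kv)^{t(s+1)}$ choices of the $s+1$ interactions. By the union bound, $O_{s,t}(\log k/\log v)$ independent blocks suffice when $k\ge v$. Each block has at most $(2v)^t$ rows. ∎
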